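\documentclass{elsarticle}
\usepackage{amssymb, amsmath, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{frontmatter}

\title{The totally real fields with a universal classical ternary quadratic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite quadratic lattice over a totally real number field is universal if it represents every totally positive integer. We prove that a universal classical ternary lattice, free or not, exists only over $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$. This settles a conjecture of Kramer and Kr\'asensk\'y. The case of free lattices is a recent theorem of Kala, Kominers, Oller and Yatsyna.
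\end{abstract}

\begin{keyword}
universal quadratic lattices \sep Kitaoka's conjecture \sep Klein polyhedra

\MSC[2020] 11E12 \sep 11E20 \sep 11R80
\end{keyword}

\end{frontmatter}

\section{Introduction}

How many variables does a positive definite quadratic form need in order to represent every totally positive integer of a totally real field $K$? A form with this property is called \emph{universal}. Over $\Q$ four variables suffice by Lagrange's theorem, and three never do. In 1941 Maass \cite{Ma} found that the sum of three squares is universal over $\Q(\sqrt5)$. Four years later Siegel \cite{Si} proved that no sum of squares is universal over a totally real field other than $\Q$ and $\Q(\sqrt5)$.

In the early 1990s Kitaoka conjectured that only finitely many totally real fields have a universal ternary form which is \emph{classical}, meaning that its Gram matrix is integral. Chan, Kim and Raghavan \cite{CKR} showed that the quadratic fields with such a form are $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$, and that there are eleven forms in all. Fields of odd degree are excluded for local reasons \cite{EK}, and Kala and Yatsyna \cite{KY} proved finiteness in each degree. The conjecture was then verified for fields of odd discriminant \cite{KKK} and for quartic fields \cite{KK}.

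A quadratic form is a free quadratic lattice, and a field of class number greater than one has other lattices as well. Kramer and Kr\'asensk\'y \cite[Conjecture 1.2]{KK} conjectured that the three fields above are the only ones with a universal classical ternary lattice, free or not. Very recently Kala, Kominers, Oller and Yatsyna \cite{KKOY} proved this for free lattices, and so settled Kitaoka's conjecture. They also proved it for all lattices when $K$ has a totally positive unit that is not a square. (One version of their paper shows in addition that only finitely many fields have a universal ternary lattice.) This leaves the classification open for non-free lattices over fields in which every totally positive unit is a square. Freeness is not a harmless assumption in such problems. In the non-classical setting, the only candidates for universality over $\Q(\sqrt{10})$ and $\Q(\sqrt{65})$ are non-free \cite{KKPYZ}.

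The proof in \cite{KKOY} starts by representing the determinant of the lattice, and this step has no counterpart for a non-free lattice. For example, let $K=\Q(\sqrt{10})$. The ideal $(2,\sqrt{10})$ with the quadratic map $x^2/2$ is a unimodular lattice, yet the square class of its determinant contains no unit. The same field illustrates what we use instead. If $t=3+\sqrt{10}$, then the convex hull of the totally positive integers has an edge from $1$ to $t^2=1+6t$. This edge contains seven integers, and we will see in Lemma \ref{Lquad} that a classical ternary lattice cannot represent them all.

In this paper we prove the conjecture of Kramer and Kr\'asensk\'y. In the case left open, we show that a universal classical ternary lattice forces every edge of this convex hull to be defined over a quadratic field, up to scaling. This is impossible when $[K:\Q]>2$. The argument treats free and non-free lattices alike. It says nothing about non-classical lattices.

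\section{Preliminaries}

We follow \cite{OM} for the terminology of quadratic lattices. All lattices are positive definite and classical, so that the bilinear form $B$, with $B(v,v)=Q(v)$, takes integral values. Let $K$ be a totally real field of degree $d\geq2$, embedded in $\R^d$ by $\sigma_1,\ldots,\sigma_d$. Let $\OO$ be its ring of integers, and let $\OO^+$ and $K^+$ denote the totally positive elements of $\OO$ and $K$. We write $a\preceq b$ if $b-a\in K^+\cup\{0\}$. By a \emph{class} we mean a square class of $K^\times$, and $a\sim b$ means that $a$ and $b$ lie in the same class.

Put $\nu(x)=|N_{K/\Q}(x)|^{1/d}$. By H\"older's inequality,
\begin{equation}\label{super}
\nu(a+b)\geq\nu(a)+\nu(b)\qquad(a,b\in K^+),
\end{equation}
with equality only if $a/b\in\Q$. An element of $\OO^+$ is \emph{indecomposable} if it is not a sum of two elements of $\OO^+$. Indecomposables have bounded norm \cite[Theorem 5]{KY}, so up to units there are finitely many.

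We call $\alpha\in\OO^+$ a \emph{midpoint} if $2\alpha=a+b$ with distinct $a,b\in\OO^+$, and \emph{extreme} otherwise. If $2\alpha$ is a sum of three elements of $\OO^+$, then $\alpha$ is a midpoint. Units in $\OO^+$ are extreme by (\ref{super}). Extreme elements are indecomposable, and their totally positive divisors are extreme.

Since the other case is settled in \cite{KKOY}, we assume throughout this section that
\begin{equation}\label{units}
\text{every totally positive unit of $K$ is a square.}
\end{equation}
Then there are units of all signatures, so every nonzero $x\in\OO$ has a totally positive associate $x^+$. Let $N$ be the largest integer for which $2\OO$ is the $N$th power of a principal ideal, and write
\[
2\OO=\tau^N\OO,\qquad\tau\in\OO^+.
\]
If $N=1$ we take $\tau=2$. The element $\tau$ is not a square, and $\sqrt2\in K$ exactly when $N$ is even. A \emph{$\tau$-power} is an element $\tau^ju^2$ with $j\geq0$ and $u$ a unit. By the maximality of $N$, if a positive power of $x$ is a $\tau$-power, then so is $x^+$.

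A \emph{weight} is a linear form $\varphi=\sum w_i\sigma_i$, with all $w_i>0$, whose minimum on $\OO^+$ is $1$. It is \emph{generic} if it is injective on $K$. For $\alpha\in\OO^+$ let $g(\alpha)$ be the infimum of $\varphi(\alpha)$ over all weights. By continuity, generic weights give the same infimum. We call $\alpha$ \emph{small} if $g(\alpha)<2$.

\begin{lemma}\label{Lgauge}
For $a,b\in\OO^+$ we have $1\leq g(a)\leq\nu(a)$ and
\[
g(a+b)\geq g(a)+g(b),\qquad g(ab)\geq g(a)g(b),\qquad g(\tau a)\leq2g(a).
\]
In particular, $g$ is invariant under totally positive units, small elements are indecomposable, and a small $\tau$-power $\tau^ju^2$ has $j<N$.
\end{lemma}

\begin{proof}
The form $x\mapsto\Tr(x/a)/d$ equals $1$ at $a$ and is at least $1/\nu(a)$ on $\OO^+$. Hence $g(a)\leq\nu(a)$. The inequality for sums is clear. Given a weight $\varphi$, choose $c\in\OO^+$ minimizing $\varphi(ac)$. Rescaling $x\mapsto\varphi(ax)$ and $x\mapsto\varphi(cx)$ to weights gives $\varphi(ab)\geq g(b)\varphi(ac)\geq g(b)g(a)$. Finally, $\tau$ divides $2$, so $g(\tau a)\leq g(2a)=2g(a)$.
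$\square$ \end{proof}

Let $\mathcal M\subseteq\OO\setminus\{0\}$ be nonempty and stable under units. A \emph{least element} of $\mathcal M$ is a totally positive element at which $\nu$ attains its minimum on $\mathcal M$. The next lemma is a slight extension of one in \cite{KKOY}.

\begin{lemma}\label{Lleast}
Let $\gamma$ be a least element of $\mathcal M$.
\begin{enumerate}[(1)]
\item If $\gamma=a+b$ with $a,b\in K^+$, then $\gamma-2a\notin\mathcal M$.
\item Suppose that $\mathcal M$ is $\q\setminus\p$, or $\p\setminus\tau\OO$, or $\p\setminus\p^2$ with $\p^2\mid2$, where $\p$ and $\q$ are dyadic primes. Then $\gamma$ is indecomposable and is not a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $|b-a|<a+b$ in every embedding. The sets in (2) are unions of cosets of $2\OO$, so $\gamma$ is indecomposable by (1). The third set contains no square. In the first two, a square root of $\gamma$ would lie in $\mathcal M$ and have smaller norm.
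$\square$ \end{proof}

If $\alpha\in\OO^+$ has the form $z^2$ or $z^2/\tau$, we call $z^+$ a \emph{root} of $\alpha$. Consider the group of fractional ideals modulo those which have a positive power of the form $\tau^j\OO$. This group is free abelian, and $\alpha$ has trivial image in it exactly when $\alpha$ is a $\tau$-power. Taking a root halves the image. So if $\alpha$ is not a $\tau$-power, then after taking finitely many roots (possibly none) we reach an element $t$ with $t\not\sim1,\tau$. We call $t$ a \emph{core} of $\alpha$. Descents of this kind go back to \cite{Si}, and are used in \cite{KKK,KKOY}. By Lemma \ref{Lgauge}, roots and cores of small elements are small.

\begin{lemma}\label{Lcore}
\begin{enumerate}[(1)]
\item Suppose that every extreme element lies in the class of $1$ or of $\tau$. Then all extreme elements and all indecomposable squares are $\tau$-powers.
\item Suppose that $N=1$, that $\alpha$ has core $t$, and that $2t=a+b$ with distinct $a,b\in\OO^+$. Then $\alpha^2=A^2+s^2ab$ with nonzero $A,s\in\OO$. If $\alpha\sim2$, then $2\alpha$ also has this form.
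\end{enumerate}
\end{lemma}

\begin{proof}
If $2z=a+b$ with $a\neq b$, then
\begin{equation}\label{mid}
z^2=(z-b)^2+ab,\qquad z-b\neq0.
\end{equation}

(1) By (\ref{mid}), a root of an indecomposable square is extreme. Suppose that $\alpha=z^2/\tau$ is extreme and $\tau\nmid\alpha$. If $z^+$ were a midpoint, then $z^2=A^2+c$ with $A^2,c\in\OO^+$, and $2\alpha=(2/\tau)A^2+(2/\tau)c$. This forces $c=A^2$, so $\sqrt2\in K$ and $\tau$ divides $\alpha=2A^2/\tau$. Hence $z^+$ is extreme. Thus, given an extreme element, we can divide out powers of $\tau$ and take a root to obtain another one. Its image in the free abelian group above is therefore divisible by every power of $2$, and so it is trivial.

(2) For $\alpha=t$ this is (\ref{mid}). Suppose that a root $z$ of $\alpha$ satisfies $z^2=A^2+c$ with $c=s^2ab$. We have $2\alpha=\kappa z^2$ for some $\kappa\in\OO^+$, and $A^2\neq c$ because $\sqrt2\notin K$. Now (\ref{mid}) gives $\alpha^2=(\alpha-\kappa c)^2+\kappa^2A^2c$, and the claim follows by induction. If $\alpha\sim2$, apply the claim to a root of $\alpha$.
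$\square$ \end{proof}

We call a totally positive class \emph{even} if its members have even order at every prime ideal. This is the case whenever the class contains two coprime integers. Part (1) of the next lemma is a well-known consequence of class field theory; compare \cite{AF}.

\begin{lemma}\label{Leven}
\begin{enumerate}[(1)]
\item An integer in an even class is a square modulo $4$.
\item Suppose that $2$ is unramified, $m\in\OO^+$, and $2m=a+b$, where $a,b\in\OO^+$ are distinct and lie in even classes. Then $m$ is the midpoint of two distinct nonunits of $\OO^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r$ be the $2$-rank of the class group. The square classes with even order at every prime form a group of order $2^{d+r}$. All signatures occur in it, so there are $2^r$ even classes. By class field theory, $2^r$ classes $a$ make $K(\sqrt a)/K$ unramified at all finite and infinite places, and these classes are even. So every even class gives an unramified extension. At each dyadic prime it therefore contains a unit congruent to $1$ modulo $4$ \cite[\S63A]{OM}.

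(2) We have $a\equiv x^2$ and $b\equiv y^2\pmod4$. Then $x^2\equiv y^2\pmod2$, so $x\equiv y\pmod2$ and $a\equiv b\pmod4$. Thus $m$ is the midpoint of $(3a+b)/4$ and $(a+3b)/4$. These lie in $\OO^+$ and are themselves midpoints, so they are not units.
$\square$ \end{proof}

Let $\mathcal K\subseteq\R^d$ be the convex hull of $\OO^+$, the \emph{Klein polyhedron} of $K$. We refer to \cite{Ge} for its basic properties, and to \cite{KM} for its use in the study of universal forms. It is closed and locally a polyhedron, and its proper faces are the polytopes cut out by the equations $\varphi=1$, where $\varphi$ is a weight. Its vertices are small and extreme. Any two vertices are joined by a path of edges, since at every vertex other than $1$ some edge decreases the trace.

The weights cutting out an edge $[\alpha,\beta]$ fill a cone of dimension $d-1$, up to scaling. Avoiding countably many hyperplanes, we can choose one of them so that, for $x\in K$,
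\begin{equation}\label{edge}
\varphi(x)=0\quad\text{only if}\quad x\in\Q(\alpha-\beta).
\end{equation}
Here $\Q(\alpha-\beta)$ is the set of rational multiples of $\alpha-\beta$. We say that $\mathcal K$ is \emph{quadratic} if its vertices are units and every edge $[x^2,y^2]$ satisfies $xy\in\Q(x^2-y^2)$.

\begin{lemma}\label{Lquad}
If $\mathcal K$ is quadratic, then $d=2$. If moreover $K$ has a universal ternary lattice, then $K$ is $\Q(\sqrt2)$ or $\Q(\sqrt5)$.
\end{lemma}

\begin{proof}
For an edge $[x^2,y^2]$, the unit $t=y/x$ satisfies $t^2=1+mt$ for a nonzero $m\in\Z$. So $t^2$ is a quadratic irrational.

Suppose that $d\geq3$, and take four consecutive vertices of a two-dimensional face; the first and last may coincide. After scaling they are $a,1,b,bc$, where $a,b,c$ are totally positive quadratic irrationals. Any three consecutive vertices are linearly independent, so $b$ and $c$ generate different fields. Write $b=b_0+b_1\sqrt{n}$ and $c=c_0+c_1\sqrt{n'}$ with $n,n'$ squarefree. The rational numbers $b_0,b_1,c_1$ are nonzero, so both $\sqrt{n'}$ and $\sqrt{nn'}$ occur in $bc$. But $bc$ is a rational linear combination of $1,a,b$, which involves at most one square root besides $\sqrt n$. Hence $d=2$.

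Now take an edge $[1,t^2]$ with $m>0$, and let $\varphi$ be its weight. The edge contains the integers $1+jt$ for $0\leq j\leq m$. Two consecutive integers on the edge form a $\Z$-basis of $\OO$, since the triangle they span with $0$ contains no other point of $\OO$. So $\varphi(\OO)\subseteq\Z$. We finish by counting vectors of norm one, as in \cite{Ya,KT}. A ternary lattice with the form $\varphi\circ Q$ is a classical $\Z$-lattice of rank $6$, and it has at most $6$ pairs of vectors of norm $1$. Universality gives $m\leq5$. Thus $K=\Q(\sqrt{m^2+4})$ is one of $\Q(\sqrt2)$, $\Q(\sqrt5)$, $\Q(\sqrt{13})$, $\Q(\sqrt{29})$. The last two have class number one, so they are excluded by \cite{CKR}.
$\square$ \end{proof}

We will use two criteria for $\mathcal K$ to be quadratic.

\begin{lemma}\label{Lcrit1}
If all vertices of $\mathcal K$ are units and all small elements are $\tau$-powers, then $\mathcal K$ is quadratic.
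\end{lemma}

\begin{proof}
Take an edge, scaled to be $[1,t^2]$, and a weight $\varphi$ as in (\ref{edge}). We must show that $\varphi(t)=0$. If not, we may assume that $\varphi(t)>0$. Then $(t-1)^2$ and $\xi=t^2-t+1$ are small, so both are $\tau$-powers. We use the identity
\[
\xi^3=t^2(t-1)^2(A+7),\qquad A=(a-1)(a-2),\qquad a=\frac{t^3-3t+1}{t(t-1)},
\]
familiar from the simplest cubic fields. Every conjugate of $A$ is at least $-1/4$, so $\xi$ is not a unit. Hence $\tau\mid\xi$. Since $\xi=(t-1)^2+t$, it follows that $t-1$ is a unit, and so $A\in\OO$.

We have $A\neq0$, because the norm of $\xi$ is a power of $2$. Every real $X\geq-1/4$ satisfies $(X+7)^8\geq8^8|X|$. For $X\geq0$ this is the inequality of the means, and for $X<0$ it follows from $27^4>2^{19}$. Therefore $\nu(\xi)^3=\nu(A+7)\geq8$. But a small $\tau$-power has $\nu<2$.
$\square$ \end{proof}

For a prime $\p$ with $\p^2\mid2$, let $S_\p$ be the set of integers that are squares modulo $\p^2$. It is an additive group, and $S_\p\cap\p=\p^2$. In \cite{KKOY} an element of least trace outside $S_\p$ is played against elements like the $z_\pm$ below. We do the same at both ends of an edge.

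\begin{lemma}\label{Lcrit2}
Suppose that all vertices of $\mathcal K$ and all indecomposable squares are units. Let $\p^2\mid2$. Suppose that every indecomposable $\mu\notin S_\p$ lies in $\p$ and satisfies $y^2\preceq4\mu$ for some nonzero $y\in\p$. Then $\mathcal K$ is quadratic.
\end{lemma}

\begin{proof}
Take an edge $[u_1^2,u_2^2]$ and a weight $\varphi$ as in (\ref{edge}). If $u_1\equiv u_2\pmod\p$, then both $(u_1\pm u_2)^2$ are decomposable. So $2\pm2\varphi(u_1u_2)\geq2$, and $\varphi(u_1u_2)=0$ as required.

Suppose that $u_1\not\equiv u_2\pmod\p$. Let $\mu$ minimize $\varphi$ on $\OO^+\setminus S_\p$. It is indecomposable, so $\ord_\p\mu=1$ and there is a $y$ as in the statement. Let $u\in\{u_1,u_2\}$, and suppose that $uy\not\equiv\mu\pmod{\p^2}$. The elements $z_\pm=\mu+u^2\pm uy$ are totally positive and lie in neither $S_\p$ nor $\p$. So they are decomposable, each with a summand outside $S_\p$, and $\varphi(z_\pm)\geq\varphi(\mu)+1$. This gives $\varphi(uy)=0$, that is,
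\[
uy\in\Q(u_1^2-u_2^2).
\]
As $u_1^2-u_2^2\notin\p$, the order of $y$ at $\p$ is then a multiple of the order of $2$, and so $y\in\p^2$.

Consequently, if $y\notin\p^2$, then $u_1y\equiv\mu\equiv u_2y\pmod{\p^2}$. If $y\in\p^2$, then $u_1y$ and $u_2y$ both lie in $\Q(u_1^2-u_2^2)$, so $u_1=\pm u_2$. Either conclusion contradicts $u_1\not\equiv u_2\pmod\p$.
$\square$ \end{proof}

The remaining lemmas concern a universal ternary lattice $L$. Enlarging $L$, we may assume that it is maximal among the classical lattices on its space. Since it represents $1$, we have $L=\langle1\rangle\perp M$ with $M$ binary. Every indecomposable that is not a square is a value of $M$. If $N\geq2$, this applies to $\tau$, since $\nu(\tau)<2$. If $N=1$, then $M$ represents $1$ or $2$, since the only decomposition of $2$ is $1+1$.

For the rest of this section suppose that $e\in M$ has $Q(e)=\tau$. For $v\in M$ put $h(v)=B(v,e)$, and define $D(v)\in\OO^+\cup\{0\}$ by
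\begin{equation}\label{basic}
\tau Q(v)=h(v)^2+D(v).
\end{equation}
The nonzero values of $D$ lie in a single class $\delta$, the determinant of $KM$. Let $M_1=M\cap Ke$ be the set where $D=0$, and let $M_2$ be the set where $h=0$. Their nonzero values lie in the classes $\tau$ and $\tau\delta$. Let $\h$ be the ideal $h(M)$, which contains $\tau$. We say that $M$ \emph{splits} if $M=M_1\perp M_2$. Note that $\tau\mid h(v)$ implies $v\in M_1\perp M_2$.

\begin{lemma}\label{Llocal}
\begin{enumerate}[(1)]
\item If $M$ does not split at a prime $\p$, then $Q(M_1)$ and $Q(M_2)$ lie in $\p$. In particular, $\p$ is dyadic.
\item Let $\p$ be dyadic and $\p\nmid\h$. Then $M$ does not split at $\p$, the class $\delta$ has even order at $\p$, and $Q(M_1)$ and $Q(M_2)$ lie in $\tau\OO_\p$. Moreover, there is a $c\in\OO_\p$ with $Q(v)\equiv c\,h(v)^2\pmod{\tau\OO_\p}$ for all $v\in M$.
\end{enumerate}
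\end{lemma}

\begin{proof}
Part (1) holds because a vector of unit norm splits off. For (2), choose $e'\in M_\p$ with $B(e,e')=1$, and put $c=Q(e')$. The Gram determinant $\tau c-1$ is a unit, so $e,e'$ is a basis of $M_\p$. The localizations of $M_1$ and $M_2$ are spanned by $e$ and $e-\tau e'$, of norms $\tau$ and $\tau(\tau c-1)$. Finally, $v=ae+be'$ has $h(v)\equiv b$ and $Q(v)\equiv cb^2$ modulo $\tau$.
$\square$ \end{proof}

\begin{lemma}\label{Lsquares}
If $N\geq2$, then every indecomposable square is a $\tau$-power.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{Lcore}(1). Let $\alpha$ be extreme with $\alpha\not\sim1,\tau$. Then $\alpha=Q(v)$ and $2\alpha=(2/\tau)h(v)^2+(2/\tau)D(v)$. The class of $\alpha$ rules out $D(v)=0$ and $D(v)=h(v)^2$. So $h(v)=0$ and $\alpha\sim\tau\delta$, and the classes $1,\tau,\delta,\tau\delta$ are distinct. Representing $\tau\alpha$ gives
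\[
\tau^2\alpha=\tau x^2+h(w)^2+D(w).
\]
At least two terms on the right are nonzero, and they lie in different classes. Since $\tau^2\mid2$, this makes $\alpha$ a midpoint, a contradiction.
$\square$ \end{proof}

\begin{lemma}\label{Ldich}
Suppose that $N\geq2$ or $\delta\not\sim1$. Then $M$ splits or $\h=\OO$. If $N\geq2$, then $\tau\OO$ is a prime ideal.
\end{lemma}

\begin{proof}
First suppose that $M$ splits, $N\geq2$, and $\p\neq\tau\OO$ is a dyadic prime. Let $\gamma$ be a least element of $\p\setminus\tau\OO$. Since $\tau^2\mid2$, Lemma \ref{Lleast} shows that both $\gamma$ and $\tau\gamma$ are indecomposable. Neither is a square, by Lemmas \ref{Lleast} and \ref{Lsquares}, and so neither lies in the class of $\tau$. Then both are values of $M_2$, which is impossible because $\tau$ is not a square.

From now on suppose that $M$ does not split at $\p$. There is nothing to prove if $N=1$ and $\h=\OO$, so we exclude this case.

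We claim that no prime $\q\neq\p$ divides $(2/\tau)\h$. Otherwise let $\gamma=Q(v)$ be a least element of $\q\setminus\p$. By Lemma \ref{Llocal}(1), $h(v)$ and $D(v)$ are nonzero. The element $\gamma-2h(v)^2/\tau$ lies in $\q$, so it lies in $\p$ by Lemma \ref{Lleast}(1). Thus $2h(v)^2/\tau\notin\p$, which forces $N=1$ and $h(v)\in\q\setminus\p$. Now (\ref{super}) and (\ref{basic}) give $2\nu(\gamma)\geq\nu(\gamma)^2+1$, although $\nu(\gamma)>1$. This proves the claim.

It follows that $\p$ is the only dyadic prime. This is clear if $N\geq2$. If $N=1$, then $\h$ is a positive power of $\p$. By Lemma \ref{Llocal}(2), $M$ would not split at a second dyadic prime, and the claim would fail for that prime.

So $\tau\OO=\p^k$. If $k=1$, then $\h=\OO$ because $M$ does not split, and we are done. Suppose that $k\geq2$, and let $\gamma=Q(v)$ be a least element of $\p\setminus\p^2$. Since $2h(v)^2/\tau\in\p^2$, Lemma \ref{Lleast}(1) shows that $v\in M_1\cup M_2$. Then Lemma \ref{Llocal}(2) gives $\h\subseteq\p$.

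Suppose that $N\geq2$. As in the first paragraph, $\tau\gamma$ is indecomposable and is not a square. Hence $v\in M_2$ and $\tau\gamma=Q(w)$. Comparing classes, we see that $h(w)$ and $D(w)$ are nonzero. But $\gamma=h(w)^2/\tau^2+D(w)/\tau^2$ and $2h(w)^2/\tau^2\in\p^2$, contrary to Lemma \ref{Lleast}(1).

It remains to treat $N=1$. Here $\delta\not\sim2$. Otherwise the values of $M_2$ are squares, so $v\in M_1$ and $k$ is odd. Nonzero values of $h^2$ and $D$ then have orders of different parity, so both terms in (\ref{basic}) are always divisible by $2$. The projections of $M$ to $KM_1$ and $KM_2$ are therefore integral, and $M$ splits by maximality.

Let $\pi$ be a least element of $\p\setminus2\OO$, and put $X=\nu(\pi)>1$ and $X_0=\min(X,2)$. Every nonzero element of $\p$ has $\nu\geq X_0$. Let $R$ be the minimum of $\nu$ on the elements of $\p$ in the class $\delta$, attained at $D_0$. The nonzero values of $D$ are among these elements, since $\h\subseteq\p$. We claim that
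\begin{equation}\label{Rbound}
R\geq X_0^2+X_0.
\end{equation}
Write $D_0=x^2+Q(f)$ and $D(f)=r^2D_0$, so that $r^2\preceq2$ and $r^2\neq2$. If $r\neq0,\pm1$, then $|r^2-1|<1$ in every embedding. The two elements $(r\pm1)^2D_0$ lie in $\p$, because $rD_0$ is integral, and one of them has $\nu<R$. So $r\in\{0,\pm1\}$, and $D_0$ is either $x^2+Q(f)$ with $f\in M_1$, or $2x^2+h(f)^2$. In both cases the two terms lie in $\p$ and one of them is a square. Both are nonzero since $\delta\not\sim1,2$, and (\ref{Rbound}) follows.

Write $\pi=Q(v_0)$. There are three possibilities.

Suppose that $h(v_0)$ and $D(v_0)$ are nonzero. Then $2\nmid h(v_0)$, because $\pi$ is indecomposable. So $2X\geq X^2+1$, which is false.

Suppose that $h(v_0)=0$. Then $2X\geq R$, so (\ref{Rbound}) gives $X>2$ and $R\geq6$. Write $2\pi=x^2+Q(w)$. If $w\notin M_1\perp M_2$, then $2\nmid h(w)$ and $D(w)\neq0$, so $4X\geq X^2+6$, which is false. Hence $2\pi=x^2+Q(w_1)+Q(w_2)$ with $w_i\in M_i$. All terms lie in $\p$, and a comparison of classes gives $2\pi=a+b$ with distinct $a,b\in\p\cap\OO^+$. Neither $a$ nor $b$ is divisible by $2$, as $\pi$ is indecomposable. So $\nu(a),\nu(b)\geq X$, and the case of equality in (\ref{super}) gives $a=b$, a contradiction.

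Suppose that $D(v_0)=0$. Then $2\pi=h(v_0)^2$ with $h(v_0)\in\p\setminus2\OO$. So $X\leq2$, and $R>2X$ by (\ref{Rbound}). A core $t$ of $\pi$ has $\nu(t)\leq2$ and is not a $\tau$-power. By (\ref{super}) it is indecomposable, so $t=Q(w)$, and $D(w)\neq0$. If $h(w)=0$, then $\pi t$ lies in $\p$ and in the class $\delta$, and $\nu(\pi t)\leq2X$. If $h(w)\neq0$, then Lemma \ref{Lcore}(2) gives $2\pi=A^2+s^2h(w)^2D(w)$. In either case $R\leq2X$, a contradiction.
$\square$ \end{proof}

\section{Main Result}

\begin{theorem}\label{main}
A totally real number field $K$ has a universal classical ternary lattice if and only if $K$ is $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt5)$. Every such lattice is free, and is one of the eleven lattices found in \cite{CKR}.
\end{theorem}

\begin{proof}
The three fields have class number one, so existence and the last assertion follow from \cite{CKR}. Conversely, suppose that $K$ has such a lattice; then $K\neq\Q$. If some totally positive unit is not a square, then $K=\Q(\sqrt3)$ by \cite{KKOY}. So we assume (\ref{units}) and keep the notation above. By Lemma \ref{Lquad}, it suffices to show that $\mathcal K$ is quadratic.

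\medskip
\noindent\emph{Case 1: $N\geq2$.} By Lemma \ref{Ldich}, $\p=\tau\OO$ is prime, so $M_1=\OO e$, and either $M$ splits or $\h=\OO$. Put $S=S_\p$. We will use the following observation.
\begin{quote}
$(*)$ Suppose that $\h=\OO$ and that the class $\delta$ contains an integer outside $S$. If $Q(f)\sim\delta$ and $\tau\nmid Q(f)$, then $h(f)$ and $D(f)$ are nonzero and $h(f)^2$ is not a $\tau$-power.
\end{quote}
Indeed, $\tau\nmid h(f)$ by Lemma \ref{Llocal}(2), so $D(f)\neq0$ by (\ref{basic}). If $h(f)^2$ were a $\tau$-power, it would be a unit. Then $Q(f)$ and $D(f)$ would be coprime and $\delta$ would be even, contrary to Lemma \ref{Leven}(1).

We first show that all small elements are $\tau$-powers. If not, choose a counterexample $\alpha$ with $g_0=g(\alpha)$ minimal. Dividing by powers of $\tau$, we may assume that $\tau\nmid\alpha$. By Lemma \ref{Lsquares}, $\alpha$ is not a square, so $\alpha=Q(v)$. Also $\alpha\not\sim\tau$, since $\alpha$ has order $0$ at $\p$.

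Suppose that $M$ splits. Then $v\in M_2$. Write $\tau\alpha=x^2+\tau k^2+\beta$ with $\beta\in Q(M_2)$. Since $k^2\preceq\alpha$, we have $k=0$, and a comparison of classes shows that $x$ and $\beta$ are nonzero. Moreover $\tau\nmid x$, since $\alpha$ is indecomposable. As $\beta\sim\alpha$ is not a $\tau$-power, $g(\beta)\geq g_0$, and hence $g(x^2)\leq2g_0-g_0<2$. By Lemma \ref{Lsquares}, $x$ is a unit. So $\alpha$ and $\beta$ are coprime, their class is even, and $\beta\in S$. Then $\tau\alpha\in S\cap\p=\p^2$, a contradiction.

Suppose that $\h=\OO$. By Lemma \ref{Llocal}(2), $\tau\nmid h(v)$. So $D(v)=\tau\alpha-h(v)^2$ lies in neither $S$ nor $\p$, and $g(D(v))\leq2g_0-1$. Write $D(v)=x^2+Q(f)$; then $Q(f)\notin S$. If $x\neq0$, then $g(Q(f))\leq2g_0-2<g_0$. So $Q(f)$ is a $\tau$-power outside $S$, that is, $Q(f)=\tau u^2$ with $u$ a unit. This gives $u^2\preceq\alpha$, which is impossible. Hence $x=0$, and $(*)$ applies to $f$. It shows that $g(h(f)^+)\geq g_0$, and therefore
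\[
g(D(f))\leq2(2g_0-1)-g_0^2=2-(2-g_0)^2<2.
\]
Thus the class $\delta$ contains small elements. Choose one of them, $D'$, with $g(D')$ minimal. Its order at $\p$ is even, so we may assume that $\tau\nmid D'$. It is indecomposable and not a square, so $D'=Q(f')$. By $(*)$ and (\ref{basic}),
\[
g(h(f')^2)\leq2g(D')-g(D(f'))\leq g(D')<2.
\]
So $h(f')^2$ is a $\tau$-power by Lemma \ref{Lsquares}, contrary to $(*)$.

By Lemma \ref{Lcrit1}, it remains to show that all vertices are units.

Suppose that $N$ is odd and that some vertex is not a unit. Then some edge joins a unit to a nonunit, and after scaling it is $[1,\beta]$ with $\beta=\tau^ju^2$ and $0<j<N$. One of $\beta$ and $2\beta$ is a square $y^2$, and $0<\ord_\p y<N$. The elements $z_\pm=1+\beta\pm y$ differ from $1$, and all their conjugates exceed $1/2$. Hence $\nu(z_\pm)>\nu(z_\pm-1)\geq1$. So they are nonunits prime to $\tau$, and are not small. For a weight $\varphi$ as in (\ref{edge}), this gives $2\pm\varphi(y)\geq2$, and so $y\in\Q(\beta-1)$. But then $N$ divides $\ord_\p y$, a contradiction.

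Suppose that $N$ is even. It suffices to show that $\tau$ is a midpoint, since then so is every nonunit $\tau$-power. If $N=2$, then $\tau$ is an associate of $2+\sqrt2$, the midpoint of $1$ and $3+2\sqrt2$. So let $N\geq4$. As in \cite{KKOY}, we represent $3$ and $3\tau$. By Kronecker's theorem, the integers $a$ with $0\preceq a\preceq3$ are among $0,1,2,3,(3\pm\sqrt5)/2$. Also $\sqrt3\notin K$, since $(\sqrt3)^+$ would be small and not a $\tau$-power. Hence $Q(f)\in\{1,2,3\}$ for some $f\in M$.

It is enough to find an equation
\begin{equation}\label{three}
3\tau=\tau k^2+s_1+s_2,
\end{equation}
where $k\in\OO$ and each $s_i\in S$ is zero or totally positive of even order at $\p$. Indeed, it gives $3-k^2\in\p$, so $k^2=1$ and $2\tau=s_1+s_2$. As $\tau$ and $2\tau$ have odd order, $s_1$ and $s_2$ are nonzero and distinct.

If $M$ splits, then $f\in M_2$, because no nonzero integer in the list above has odd order at $\p$. So the values of $M_2$ lie in the class of $1$ or $3$, and any representation of $3\tau$ has the form (\ref{three}).

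If $\h=\OO$, then $\delta$ has even order at $\p$, while $\tau Q(f)=h(f)^2+D(f)$ has odd order. So both terms are nonzero, and $Q(f)\neq1$ because $\tau$ is indecomposable. If $Q(f)=2$, this equation shows that $\tau$ is a midpoint. If $Q(f)=3$, then $D(f)$ lies in neither $S$ nor $\p$, and $\nu(D(f))\leq3\cdot2^{1/4}-1<3$. Write $D(f)=x^2+Q(f_1)$. If $x=0$, then $\nu(h(f_1))^2<3\cdot2^{1/4}<4$. So $h(f_1)$ is zero or $h(f_1)^+$ is small, and both contradict $(*)$. If $x\neq0$, then $Q(f_1)$ is small and outside $S$, so it equals $\tau u^2$. Then $3\tau=\tau u^2+h(f)^2+x^2$ has the form (\ref{three}). This completes Case 1.

\medskip
\noindent\emph{Case 2: $N=1$.} By Lemma \ref{Ldich}, one of the following holds:
\begin{enumerate}[(a)]
\item $M$ represents $2$ and $\delta\sim1$;
\item $M$ represents $2$, $\delta\not\sim1$ and $\h=\OO$;
\item $M=M_1\perp M_2$, where $M_1$ has rank one and represents $1$ or $2$.
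\end{enumerate}
In (c) we keep the letters $M_1,M_2$ even if $M$ does not represent $2$, and we let $\theta$ be the class of the nonzero values of $M_2$.

In each case every extreme element lies in the class of $1$ or $2$. In (a), twice a value of $M$ is a sum of two squares. In (b), the values of $M_1$ and $M_2$ are divisible by $2$, so every indecomposable that is not a square is a midpoint by (\ref{basic}). In (c) we may assume that $\theta\not\sim1,2$. For nonzero $\beta\in Q(M_2)$, write
\begin{equation}\label{two}
2\beta=x^2+q+\beta',\qquad q\in Q(M_1),\quad\beta'\in Q(M_2).
\end{equation}
Comparing classes, we see that at least two terms are nonzero, and that they are distinct if there are only two. So $\beta$ is a midpoint.

By Lemma \ref{Lcore}(1), all vertices and all indecomposable squares are units. If all small elements are units, we are done by Lemma \ref{Lcrit1}. Otherwise there is a generic weight $\varphi$ such that the nonunit $m\in\OO^+$ with least $\varphi(m)$ has $\varphi(m)<2$. Then $m$ is indecomposable and not a square. By minimality,
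\begin{equation}\label{notmid}
\text{$m$ is not the midpoint of two distinct nonunits.}
\end{equation}
In particular, $2m$ is not a sum $y^2+z^2$ of two nonzero squares, since $m$ would then be the midpoint of the nonunits $(y\pm z)^2/2$.

Suppose that (a) holds. A core $t$ of $m$ is small, so $2t$ is a sum of two squares, which are nonzero and distinct. Either $m=t$ or $m\sim2$. By Lemma \ref{Lcore}(2), $2m$ is a sum of two nonzero squares in both cases, a contradiction.

Suppose that (b) holds. We begin with a remark on a prime $\p$ with $\p^2\mid2$. A least element of $\p\setminus\p^2$ is a value of $M$, so the constant $c$ in Lemma \ref{Llocal}(2) has order $1$. Hence $Q(M)\subseteq\p$, and $\ord_\p Q(v)=1$ whenever $h(v)\notin\p$.

Let $D_0$ minimize $\varphi$ on the integers in the class $\delta$. Applying (\ref{basic}) to $m$ gives $\varphi(D_0)<3$. Write $D_0=x^2+Q(f)$, so that $f\neq0$ and
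\[
2D_0=2x^2+h(f)^2+D(f).
\]
Suppose that $h(f)$ and $D(f)$ are nonzero. Then $\varphi(2x^2+h(f)^2)\leq\varphi(D_0)<3$, so $x=0$ and $h(f)^+$ is small. If $h(f)$ were not a unit, a core of $h(f)^+$ would be a value $Q(w)$ with $h(w),D(w)\neq0$. Lemma \ref{Lcore}(2) would give $h(f)^2=A^2+s^2h(w)^2D(w)$, contrary to the choice of $D_0$. So $h(f)$ is a unit, $D_0$ and $D(f)$ are coprime, and $\delta$ is even. Since $D_0=Q(f)$, the remark above shows that $2$ is unramified. Now (\ref{basic}) and Lemma \ref{Leven}(2) contradict (\ref{notmid}).

Hence $f\in M_1\cup M_2$. Then $2\mid Q(f)$, so $x=0$, and a comparison of classes gives $f\in M_1$ and $\delta\sim2$. By Lemma \ref{Llocal}(2), a dyadic prime $\p$ now satisfies $\p^2\mid2$. An indecomposable $\mu\notin S_\p$ is a value $Q(v)\in\p$ with $D(v)\neq0$. We have $2D(v)=y^2\preceq4\mu$ for some nonzero $y\in\p$. So $\mathcal K$ is quadratic by Lemma \ref{Lcrit2}.

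Finally, suppose that (c) holds. A core of $m$ is a value of $M_2$, so $\theta\not\sim1,2$. We claim that one of the classes $2$ and $\theta$ is even.

First let $m\in Q(M_2)$, and take $\beta=m$ in (\ref{two}). Since $\varphi$ is generic, at most one of the nonzero terms is a nonunit. If $\beta'\neq0$, then $\varphi(x^2+q)<2$, so
\begin{equation}\label{pell}
2m=u^2+\beta'
\end{equation}
for a unit $u$, and $\theta$ is even. If $\beta'=0$, then $q\sim2$, because $2m$ is not a sum of two nonzero squares. So $x$ is a unit, $q$ is prime to $2$, and the class of $2$ is even.

Next let $m\sim2$, and take for $\beta$ in (\ref{two}) a core of $m$. Put $b=\beta'$ if $\beta'\neq0$, and $b=q$ otherwise, and put $a=2\beta-b$. Then $a,b\in\OO^+$, and $a\neq b$ because $\beta$ is an indecomposable of class $\theta$. Lemma \ref{Lcore}(2) gives $2m=A^2+s^2ab$. The last term is a nonunit, so $\varphi(A^2)<2$ and $A$ is a unit. Thus $b$ is prime to $2m$. If $b=q$, the class of $2$ is even. If $b=\beta'$, then $\beta$ and $\beta'$ are coprime, since every prime factor of $\beta$ divides $2m$. So $\theta$ is even, and the claim is proved.

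If $2$ is unramified, then the class of $2$ is not even, and its integers are divisible by $2$. So (\ref{pell}) holds, and Lemma \ref{Leven}(2) contradicts (\ref{notmid}). Hence there is a prime $\p$ with $\p^2\mid2$. A least element of $\p\setminus\p^2$ is indecomposable, so one of the classes $2$ and $\theta$ has odd order at $\p$. The other one is even, and its integers lie in $S_\p$. Therefore every indecomposable $\mu\notin S_\p$ lies in the class of odd order, and so in $\p$.

It remains to find a nonzero $y\in\p$ with $y^2\preceq4\mu$. If $\mu\sim2$, take $y^2=2\mu$. Otherwise take $\beta=\mu$ in (\ref{two}); then $x^2+q$ is a nonzero element of $\p$. If $q\sim2$, take $y^2=2q$. If $q=z^2$, possibly with $z=0$, take for $y$ one of $x\pm z$ which is nonzero. By Lemma \ref{Lcrit2}, $\mathcal K$ is quadratic.
$\square$ \end{proof}

\end{document}
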